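\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\newcommand{\SRW}{\operatorname{SRW}}
\newcommand{\sph}{\operatorname{sphere}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Transportation Distance via Coupled Rays]{Transportation Distance on the Infinite Regular Tree via a Coupling of Random Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be distinct vertices of the infinite regular tree $\mathbb{T}_{q+1}$, where $q \ge 2$. Jiradilok and Kamtue computed the transportation distance between two copies of a radially symmetric probability measure centered at $X$ and at $Y$. They deduced asymptotic formulas $An+B+o(1)$ for simple random walks, spheres, and balls. We give a short, elementary proof of these results. A single coupling of the non-backtracking walks from $X$ and from $Y$ is optimal at every radius, and its cost can be read off one step at a time. The three asymptotic formulas then reduce to finding a mean radius. The proof also supplies an optimal transport plan and error bounds which are uniform in $X$ and $Y$.
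\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ollivier's coarse Ricci curvature \cite{Ollivier} compares the distance between two points with the transportation distance $W_1$ between random walks started from them. Letting the walks run for many steps gives a notion of curvature at a large scale, which Ollivier considered for hyperbolic groups in \cite[Example 15]{Ollivier}. On regular trees, the one-step curvature of an arbitrary pair of vertices was found by Cushing and Kamtue \cite{CK}. The many-step problem was solved on regular trees by Jiradilok and Kamtue \cite{JK}, and was then studied on finite graphs by Benjamin, Mantri, and Perian \cite{BMP}.

The purpose of this paper is to simplify the proof in \cite{JK}, which is the only earlier proof known to us. That proof has three stages. First, $W_1$ is identified with the cost of a flow (see also \cite{EM,MV} for this formula on trees). The direction of the flow is determined on every edge, partly through complementary slackness, and this yields an optimal potential. Second, the potential is summed over the tree in five pieces, each of which is converted into generating functions. Third, for the random walk, a bivariate functional equation is solved and the poles of the solution are analyzed.

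\medskip

Let us state what we prove. Fix an integer $q \ge 2$, and let $\bbT_{q+1}$ be the tree whose vertices all have degree $q+1$. Fix vertices $X$ and $Y$ with $d := \dist(X,Y) \ge 1$, and put
\[
\delta := \lfloor d/2 \rfloor, \qquad \delta' := \lceil d/2 \rceil, \qquad p_k := \frac{q^{1-k}}{q+1} \quad (k \ge 0).
\]
A family $\{\mu_u\}$ of probability measures, indexed by the vertices, is \emph{radially symmetric} if $\mu_u(v)$ depends only on $\dist(u,v)$. Its \emph{radius} $R$ is the distance from $u$ to a random vertex with law $\mu_u$. We assume only that $\bbE R < \infty$, which includes the finitely supported measures of \cite{JK}.

Our central result, Theorem \ref{thm:main}, is the formula
\[
W_1(\mu_X,\mu_Y) = d + 2\, \bbE \sum_{k=1}^{R} \left( 1 - p_{\min(k,\delta+1)} - p_{\min(k,\delta')} \right).
\]
Summing the geometric series in it gives the general formula of Jiradilok and Kamtue \cite[Theorem 6.1]{JK}, which we recover in its original form as Theorem \ref{thm:gen}.

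The summand above is constant for $k > \delta$. Hence there are explicit constants $A$ and $B$, depending only on $d$ and $q$, such that
\[
W_1(\mu_X,\mu_Y) = A \cdot \bbE R + B + O\!\left( \bbE\, q^{-R} \right).
\]
For the $n$-step simple random walk with laziness $\alpha$, the sphere of radius $n$, and the ball of radius $n$, the mean radii are respectively
\[
(1-\alpha)\frac{q-1}{q+1} \cdot n + \frac{2q}{q^2-1} + o(1), \qquad n, \qquad n - \frac{1}{q-1} + o(1).
\]
This gives the three asymptotic formulas of \cite{JK} (Theorems \ref{thm:SRW}, \ref{thm:sph}, and \ref{thm:ball}). It also explains the ordering of their coefficients (Theorem \ref{thm:ineq}), for which a simple reason was left open in \cite[Section 9]{JK}.

\medskip

Our technique is to write down an optimal coupling. We send a non-backtracking walk out of each of $X$ and $Y$, and make the two walks leave the path between $X$ and $Y$ by the same route as often as possible. To certify optimality we use the potential of \cite[Corollary 4.3]{JK}. We borrow its definition, but we assume no result of \cite{JK}. The other tools are classical: the Lipschitz lower bound for $W_1$, the maximal coupling of two finite distributions \cite[Section 4.2]{LP}, and the test functions $q^{-r}$ and $q^{-r/2}$, familiar from the gambler's ruin problem and from the spectral radius of the tree \cite{Kesten,Woess}. All of them are verified where they are used. We need no flows, linear programming duality, functional equations, or complex analysis.

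The paper is arranged as follows. Section \ref{sec:review} recalls couplings and random rays, and Section \ref{sec:coupling} proves the central formula. Section \ref{sec:formulas} rewrites it in terms of the mean radius and of generating functions. Section \ref{sec:asymp} treats the three special families, and Section \ref{sec:ineq} compares their coefficients. The remaining main result of \cite{JK}, a closed form for the generating function of the walk, is no longer needed for any of this. Appendix \ref{sec:G} records its classical derivation.

\section{Review of Couplings and Random Rays}
\label{sec:review}

In this section, we recall how to recognize an optimal coupling and how to sample a radially symmetric measure.

Let $\mu$ and $\nu$ be probability measures on the vertices with finite first moments. A \emph{coupling}, or transport plan, is a pair $(U,V)$ of random vertices with laws $\mu$ and $\nu$. The \emph{transportation distance} $W_1(\mu,\nu)$ is the infimum of $\bbE \dist(U,V)$ over all couplings.

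Suppose that a function $\Phi$ on the vertices changes by at most $1$ along each edge. We write $u \succeq v$ if there is a path from $u$ to $v$, possibly of length zero, along which $\Phi$ drops by $1$ at every step.

\begin{lemma}\label{l:certificate}
If a coupling satisfies $U \succeq V$ almost surely, then it is optimal, and $W_1(\mu,\nu) = \bbE\,\Phi(U) - \bbE\,\Phi(V)$.
\end{lemma}

\begin{proof}
Every coupling satisfies $\dist(U,V) \ge \Phi(U) - \Phi(V)$, and the mean of the right side depends only on $\mu$ and $\nu$. Equality holds when $U \succeq V$, since a path of length $\Phi(U)-\Phi(V)$ then joins $U$ to $V$.
\end{proof}

A \emph{random ray} is a non-backtracking random walk: it takes its first step uniformly among $q+1$ neighbors, and every later step uniformly among the $q$ neighbors not yet visited. For $k \ge 1$, it begins with any prescribed $k$-edge path from its starting point with probability $p_k$. In particular, its position after $k$ steps is uniform on the sphere of radius $k$.

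Let $(X_k)_{k \ge 0}$ and $(Y_k)_{k \ge 0}$ be random rays from $X$ and from $Y$, coupled in any way. If the radius $R$ of $\{\mu_u\}$ is sampled independently of this pair of rays, then $(X_R,Y_R)$ is a coupling of $\mu_X$ and $\mu_Y$.

\section{An Optimal Coupling of Two Radially Symmetric Measures}
\label{sec:coupling}

In this section, we couple the two rays so that Lemma \ref{l:certificate} applies, and we compute the cost.

Let $P$ be the path $X = Z_0, Z_1, \ldots, Z_d = Y$. If $Z_i$ is the vertex of $P$ nearest to $v$, we say that $v$ lies \emph{over} $Z_i$. For such $v$, following \cite{JK}, we set
\[
\Phi(v) := \begin{cases}
\frac d2 - i + \dist(v,Z_i) & \text{if } i \le d/2, \\
\frac d2 - i - \dist(v,Z_i) & \text{if } i > d/2.
\end{cases}
\]
Thus $\Phi$ changes by exactly $1$ along each edge. It drops when we move toward $P$ over a vertex $Z_i$ with $i \le d/2$, when we move along $P$ toward $Y$, and when we move away from $P$ over a vertex $Z_i$ with $i > d/2$.

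Each of the two rays follows $P$ for a while, possibly for no steps, and then moves away from $P$ forever. Let $Z_I$ be the last vertex of $P$ on the ray from $X$, and let $Z_J$ be the last vertex of $P$ on the ray from $Y$.

\begin{lemma}\label{l:coupling}
The two random rays can be coupled so that $X_k \succeq Y_k$ for all $k \ge 0$.
\end{lemma}

\begin{proof}
If $Z_i$ has $e_i$ neighbors outside $P$, then
\[
\bbP(I=i) = e_i\, p_{i+1} \qquad \text{and} \qquad \bbP(J=i) = e_i\, p_{d-i+1}.
\]
Give the event $\{I=J=i\}$ the smaller of these two probabilities. Since $p_k$ is decreasing, the unused mass of $I$ lies on $\{i<d/2\}$, and the unused mass of $J$ lies on $\{i>d/2\}$. These remainders have the same total, and we match them arbitrarily. The law of the continuation of a ray that leaves $P$ at $Z_i$ does not depend on whether it came from $X$ or from $Y$. We may therefore give the two rays the same continuation when $I=J$, and independent continuations otherwise. There are three possible outcomes.

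\begin{itemize}
\item[(i)] $I<d/2<J$. Then $X_k$ lies over some $Z_i$ and $Y_k$ lies over some $Z_j$, with $i<d/2<j$. So $\Phi$ drops all along the path from $X_k$ through $Z_i$ and $Z_j$ to $Y_k$.
\item[(ii)] $I=J=i \le d/2$. Then $\Phi$ rises at every step of the ray from $Y$. For $k \ge i$, this gives $X_k = Y_{k+d-2i} \succeq Y_k$. For $k<i$, we have $X_k = Z_k \succeq Z_{d-k} = Y_k$.
\item[(iii)] $I=J=i>d/2$. Then $\Phi$ drops at every step of the ray from $X$. For $k \ge d-i$, this gives $X_k \succeq X_{k+2i-d} = Y_k$. For $k<d-i$, we again have $X_k = Z_k \succeq Z_{d-k} = Y_k$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
Let $\{\mu_u\}$ be a radially symmetric family whose radius $R$ has finite mean. With the rays of Lemma \ref{l:coupling}, the coupling $(X_R,Y_R)$ is optimal, and $W_1(\mu_X,\mu_Y) = \bbE\, w(R)$, where
\[
w(r) := d + 2 \sum_{k=1}^{r} \left( 1 - p_{\min(k,\delta+1)} - p_{\min(k,\delta')} \right).
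\]
\end{theorem}

\begin{proof}
By Lemmas \ref{l:certificate} and \ref{l:coupling}, the coupling is optimal and has cost $\bbE\,\Phi(X_R) - \bbE\,\Phi(Y_R)$.

The $k$th step of the ray from $X$ lowers $\Phi$ exactly when $I \ge k$ or $I > d/2$. This says that the first $\min(k,\delta+1)$ steps of the ray follow $P$. Likewise, the $k$th step of the ray from $Y$ raises $\Phi$ exactly when $d-J \ge k$ or $J \le d/2$, that is, when its first $\min(k,\delta')$ steps follow $P$. Both $\delta+1$ and $\delta'$ lie between $1$ and $d$, so
\begin{align*}
\bbE\left[ \Phi(X_k) - \Phi(X_{k-1}) \right] &= 1 - 2p_{\min(k,\delta+1)}, \\
\bbE\left[ \Phi(Y_{k-1}) - \Phi(Y_k) \right] &= 1 - 2p_{\min(k,\delta')}.
\end{align*}
Summing over $1 \le k \le r$ and adding $\Phi(X)-\Phi(Y)=d$, we get $\bbE\,\Phi(X_r) - \bbE\,\Phi(Y_r) = w(r)$. Now average over $R$.
\end{proof}

\section{Distance in terms of the Mean Radius and Generating Functions}
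\label{sec:formulas}

The previous section settles the transport problem. Here we separate $w(r)$ into a linear part and a remainder, and we read off the general formula of \cite{JK}.

For an integer $t$, let $\eta(t) := 0$ if $t<0$, and let
\[
\eta(t) := \sum_{j=1}^{t} \left( q^{-j} - q^{-t} \right) = \frac{1-q^{-t}}{q-1} - tq^{-t} \qquad \text{if } t \ge 0.
\]
Then $0 \le \eta(t) \le 1/(q-1)$, and $\eta(t)=0$ for $t \le 1$. Define
\begin{equation}\label{eq:def}
\begin{gathered}
c_r := 2\eta(\delta+1-r) + 2\eta(\delta'-r), \\
A := 2\left( 1 - p_{\delta+1} - p_{\delta'} \right), \qquad B := d - p_0c_0, \qquad C := \frac{2q}{q^2-1}.
\end{gathered}
\end{equation}
Note that $0<A<2$, because $0 < p_m \le 1/3$ for $m \ge 1$. Since $p_{r+j} = p_r q^{-j}$, we have $\sum_{k>r} \left( p_{\min(k,m)} - p_m \right) = p_r\, \eta(m-r)$. Writing $\sum_{k=1}^r$ as $\sum_{k>0} - \sum_{k>r}$ and taking $m=\delta+1$ and $m=\delta'$, we obtain
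\begin{equation}\label{eq:w}
w(r) = Ar + B + p_rc_r \qquad (r \ge 0).
\end{equation}
Theorem \ref{thm:main} therefore takes the following form.

\begin{corollary}\label{cor:mean}
We have
\[
W_1(\mu_X,\mu_Y) = A \cdot \bbE R + B + \bbE\left[ p_Rc_R \right].
\]
Here $0 \le p_rc_r \le 2Cq^{-r}$ for all $r \ge 0$, and $c_r=0$ for $r \ge \delta$.
\end{corollary}

For later use, we expand \eqref{eq:def}. With $a := q^{-\delta}$ and $b := q^{1-\delta'}$, it reads
\begin{equation}\label{eq:AB}
A = \frac{2(q+1-a-b)}{q+1}, \qquad B = d + \frac{2(\delta a + \delta' b)}{q+1} + \frac{2(qa+b-2q)}{q^2-1}.
\end{equation}

Now suppose that for each $n \ge 0$ we have a radially symmetric family $\mu_u^n(v) = g(\dist(u,v),n)$ with finite mean radius. As in \cite{JK}, put
\[
G(x,y) := \sum_{r,n \ge 0} g(r,n)x^ry^n, \qquad G_1 := \frac{\partial G}{\partial x}, \qquad \gamma_i(y) := \sum_{n \ge 0} g(i,n)y^n,
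\]
and let $[y^n]$ extract the coefficient of $y^n$.

\begin{theorem}[{\cite[Theorem 6.1]{JK}}]\label{thm:gen}
For every $n \ge 0$, the distance $W = W_1(\mu_X^n,\mu_Y^n)$ is given by
\begin{align*}
W &= \left( 2q+2-2q^{1-\delta'}-2q^{-\delta} \right) [y^n]G_1(q,y) - \frac dq\, [y^n]\gamma_0(y) \\
&\quad + \left( d + \frac dq - \frac{4}{q-1} + \Big( 2\delta' + \frac{2}{q-1} \Big) q^{-\delta'} + \Big( \frac{2\delta}{q} + \frac{2}{q-1} \Big) q^{-\delta} \right) [y^n]G(q,y) \\
&\quad + \sum_{i=0}^{\delta} c_i \, [y^n]\gamma_i(y),
\end{align*}
where, for $0 \le i \le \delta$,
\[
c_i = \frac{4}{q-1} + \Big( 2i - 2\delta' - \frac{2}{q-1} \Big) q^{i-\delta'} + \Big( \frac{2i-2\delta}{q} - \frac{2}{q-1} \Big) q^{i-\delta}.
\]
\end{theorem}

\begin{proof}
The expression for $c_i$ is \eqref{eq:def} with the closed form of $\eta$ inserted. The radius equals $r \ge 1$ with probability $g(r,n)/p_r$. It equals $0$ with probability $g(0,n) = g(0,n)/p_0 - g(0,n)/q$. Using \eqref{eq:w} and $w(0)=d$, we find
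\begin{align*}
W + \frac dq\, g(0,n) &= \sum_{r \ge 0} \frac{g(r,n)}{p_r} \left( Ar + B + p_rc_r \right) \\
&= (q+1)A\, [y^n]G_1(q,y) + \frac{B}{p_0}\, [y^n]G(q,y) + \sum_{i=0}^{\delta} c_i\, g(i,n).
\end{align*}
Since $(q+1)A = 2(q+1-a-b)$ and $B/p_0 = d + d/q - c_0$, this is the stated formula.
\end{proof}

\section{Linear Asymptotic Formulas from the Mean Radius}
\label{sec:asymp}

In this section, we apply Corollary \ref{cor:mean} to the three families. In each case $R_n$ denotes the radius of the $n$th measure, and we only need to estimate $\bbE R_n$ and $\bbE\, q^{-R_n}$.

\subsection{The Case of Simple Random Walks with Laziness}

Fix $\alpha \in [0,1)$. At each step, the walk stays in place with probability $\alpha$, and otherwise moves to a uniformly chosen neighbor. Let $\fm_u^n$ be its law after $n$ steps from $u$. These measures are radially symmetric by the symmetry of the tree. Put
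\[
s := (1-\alpha)\frac{q-1}{q+1} \qquad \text{and} \qquad \lambda := \alpha + (1-\alpha)\frac{2\sqrt q}{q+1} < 1.
\]

\begin{lemma}\label{l:walk}
For all $n \ge 0$, we have $\bbE\left[ R_n + Cq^{-R_n} \right] = sn + C$ and $\bbE\, q^{-R_n} \le \lambda^n$.
\end{lemma}

\begin{proof}
When the walk moves, a radius $r \ge 1$ becomes $r+1$ or $r-1$ with probabilities $\frac{q}{q+1}$ and $\frac{1}{q+1}$, and the radius $0$ becomes $1$. In either situation the mean change of $r + Cq^{-r}$ is $\frac{q-1}{q+1}$. For $r \ge 1$ this holds because $q \cdot q^{-r-1} + q^{-r+1} = (q+1)q^{-r}$, and for $r=0$ it holds because $1 + C(q^{-1}-1) = \frac{q-1}{q+1}$. Since $R_0=0$, the first claim follows.

Similarly, a move multiplies $q^{-r/2}$ on average by $\frac{2\sqrt q}{q+1}$ if $r \ge 1$, and by $q^{-1/2} \le \frac{2\sqrt q}{q+1}$ if $r=0$. Hence $\bbE\, q^{-R_n} \le \bbE\, q^{-R_n/2} \le \lambda^n$.
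\end{proof}

The next theorem is \cite[Theorem 7.10]{JK}, with an explicit bound in place of $o(1)$.

\begin{theorem}\label{thm:SRW}
For all $n \ge 0$,
\[
\left| W_1(\fm_X^n,\fm_Y^n) - A^{\SRW}_{\alpha,d,q} \cdot n - B^{\SRW}_{\alpha,d,q} \right| \le \frac{4q}{q^2-1}\, \lambda^n,
\]
where
\begin{align*}
A^{\SRW}_{\alpha,d,q} &:= sA = 2(1-\alpha)\left( q+1-q^{1-\delta'}-q^{-\delta} \right) \frac{q-1}{(q+1)^2}, \\
B^{\SRW}_{\alpha,d,q} &:= B + CA = d + \frac{2(\delta q^{-\delta} + \delta' q^{1-\delta'})}{q+1} + \frac{2(q^{1-\delta}-q^{1-\delta'})}{(q+1)^2}.
\end{align*}
\end{theorem}

\begin{proof}
Corollary \ref{cor:mean} and Lemma \ref{l:walk} give
\[
W_1(\fm_X^n,\fm_Y^n) - sAn - (B+CA) = \bbE\left[ p_{R_n}c_{R_n} \right] - CA \cdot \bbE\, q^{-R_n}.
\]
The right side is a difference of two numbers in $[0,2C\lambda^n]$, which proves the bound. The closed forms follow from \eqref{eq:AB}, because
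\[
\frac{2(qa+b-2q)}{q^2-1} + CA = \frac{2}{q^2-1} \left( qa + b - \frac{2q(a+b)}{q+1} \right) = \frac{2(qa-b)}{(q+1)^2}. \qedhere
\]
\end{proof}

\subsection{The Case of Spheres}

Let $\sigma_u^n$ be uniform on the vertices at distance exactly $n$ from $u$. Then $R_n=n$, so Corollary \ref{cor:mean} and \eqref{eq:AB} give the following at once.

\begin{theorem}[{cf. \cite[Theorem 7.12]{JK}}]\label{thm:sph}
For all $n \ge \delta$, we have $W_1(\sigma_X^n,\sigma_Y^n) = A^{\sph}_{d,q} \cdot n + B^{\sph}_{d,q}$, where
\begin{align*}
A^{\sph}_{d,q} &:= A = \frac{2(q+1-q^{1-\delta'}-q^{-\delta})}{q+1}, \\
B^{\sph}_{d,q} &:= B = d + \frac{-4q + 2(\delta'(q-1)+1)q^{1-\delta'} + 2(\delta(q-1)+q)q^{-\delta}}{q^2-1}.
\end{align*}
\end{theorem}

\subsection{The Case of Balls}

Let $\beta_u^n$ be uniform on the $N_n$ vertices at distance at most $n$ from $u$, where $N_n = \frac{(q+1)q^n-2}{q-1} \ge q^n$. Every sphere of positive radius $r$ has $(1+q^{-1})q^r$ vertices, so
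\[
\bbE\, q^{-R_n} = \frac{1+n(1+q^{-1})}{N_n} = O(nq^{-n}).
\]
Also $\bbP(R_n \le k) = N_k/N_n$ for $k \le n$, and therefore
\[
n - \bbE R_n = \sum_{k=0}^{n-1} \frac{N_k}{N_n} = \frac{1}{q-1} \left( 1 - \frac{2n+1}{N_n} \right) = \frac{1}{q-1} + O(nq^{-n}).
\]
Substituting these two estimates into Corollary \ref{cor:mean} proves the third asymptotic formula.

\begin{theorem}[{cf. \cite[Theorem 7.13]{JK}}]\label{thm:ball}
As $n \to \infty$, we have
\[
W_1(\beta_X^n,\beta_Y^n) = A^{\ball}_{d,q} \cdot n + B^{\ball}_{d,q} + O(nq^{-n})
\]
uniformly in $d$, where $A^{\ball}_{d,q} := A$ and $B^{\ball}_{d,q} := B - \frac{A}{q-1}$. Explicitly,
\[
B^{\ball}_{d,q} = d + \frac{-6q-2 + 2(\delta'(q-1)+2)q^{1-\delta'} + 2(\delta(q-1)+q+1)q^{-\delta}}{q^2-1}.
\]
\end{theorem}

\section{Comparison of the Coefficients}
\label{sec:ineq}

The three pairs of coefficients found above are
\[
(sA,\; B+CA), \qquad (A,\; B), \qquad \Big( A,\; B - \frac{A}{q-1} \Big).
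\]
In this form their ordering is visible, and only the lower bound for the last coefficient takes an argument.

\begin{theorem}[{cf. \cite[Theorem 9.2]{JK}}]\label{thm:ineq}
For all $\alpha \in [0,1)$, $d \ge 1$, and $q \ge 2$,
\begin{gather*}
0 < A^{\SRW}_{\alpha,d,q} < A^{\sph}_{d,q} = A^{\ball}_{d,q} < 2, \\
B^{\SRW}_{\alpha,d,q} > B^{\sph}_{d,q} > B^{\ball}_{d,q} \ge d \cdot \frac{q-1}{q+1} \ge \frac13.
\end{gather*}
Moreover, $B^{\ball}_{d,q} = 1/3$ exactly when $(d,q) = (1,2)$.
\end{theorem}

\begin{proof}
The strict inequalities follow from $0<A<2$, $0<s<1$, and $C>0$. For $d=1$ we have $B=1$ and $A = 2\frac{q-1}{q+1}$, so $B^{\ball}_{1,q} = \frac{q-1}{q+1}$.

Passing from $d$ to $d+1$ replaces the pair $(\delta+1,\delta')$ in \eqref{eq:def} by $(\delta'+1,\delta+1)$. With $m := \delta'$, this increases $A$ by $2(q-1)p_{m+1}$, and it increases $p_0c_0$ by $2p_0(\eta(m+1)-\eta(m)) = 2m(q-1)p_{m+1}$. By Bernoulli's inequality,
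\[
B^{\ball}_{d+1,q} - B^{\ball}_{d,q} = 1 - 2\big( 1+m(q-1) \big) p_{m+1} \ge 1 - 2q^mp_{m+1} = \frac{q-1}{q+1}.
\]
The lower bound follows by induction on $d$. Finally, $d \cdot \frac{q-1}{q+1} > \frac13$ unless $(d,q)=(1,2)$, and $B^{\ball}_{1,2} = \frac13$.
\end{proof}

\appendix

\section{Calculation of $G(x,y)$ via First Passages}
\label{sec:G}

For completeness, we derive the closed form of $G(x,y)$ for the simple random walk with laziness $\alpha$, which is \cite[Theorem 7.7]{JK}. Nothing above depends on it. The first-passage argument is standard; see \cite{Woess}, and see \cite{RZ} for the history of the non-lazy case.

Let $F(y)$ be the generating function for the time of the first visit to a given neighbor of the starting vertex. Reaching a vertex at distance $r$ requires $r$ successive passages of this kind. Hence $\gamma_r = F^r\gamma_0$ and $G = \gamma_0/(1-xF)$. Conditioning on the first step gives
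\[
F = \alpha yF + \frac{(1-\alpha)y}{q+1} \left( 1+qF^2 \right), \qquad \gamma_0 = 1 + \alpha y\gamma_0 + (1-\alpha)yF\gamma_0.
\]
Put $L := \frac{q+1}{2}(1-\alpha y)$ and $\Delta := L^2 - q(1-\alpha)^2y^2$. The first equation says that $2LF = (1-\alpha)y(1+qF^2)$, and so $(L - q(1-\alpha)yF)^2 = \Delta$. Taking the square root with positive constant term, we find
\[
q(1-\alpha)yF = L - \sqrt\Delta, \qquad \text{that is,} \qquad F = \frac{(1-\alpha)y}{L+\sqrt\Delta}.
\]
Substitution into the equations for $\gamma_0$ and $G$ yields
\[
\gamma_0(y) = \frac{q}{\frac{q-1}{2}(1-\alpha y) + \sqrt\Delta}, \qquad G(x,y) = \frac{L+\sqrt\Delta}{L - (1-\alpha)xy + \sqrt\Delta} \cdot \gamma_0(y).
\]

\end{document}
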